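\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Det}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ket}[1]{|#1\rangle}

\title{Average-Case Determinant Is Quantumly as Hard as\\ Worst-Case Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
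\begin{document}
\maketitle

\begin{abstract}
Over a finite field, an algorithm that multiplies or inverts a constant fraction of all matrices can be turned into a worst-case algorithm of essentially the same speed. For the determinant, such reductions were known only under cryptographic assumptions, and in odd characteristic they also needed success probability above $1/2$. Zamir recently asked whether the assumptions can be removed. He also asked whether the determinant can be recovered from its value modulo a multiplicative subgroup, for instance from its value up to sign.

We give an \emph{unconditional quantum} reduction that answers the first question, and the second for every proper subgroup. Let $q\ge3$, and suppose that an algorithm running in time $T(n)\ge n^2$ guesses the determinant of a uniform matrix in $\GL_n(\F_q)$ with advantage $\eps$ over a random guess. Then any two $n\times n$ matrices over $\F_q$ can be \emph{multiplied} in quantum time $\Ot(T(n)/\eps)$. Worst-case determinant, rank and inversion follow with the same exponent. For linear systems, rank and invertibility we give unconditional \emph{classical} reductions over every finite field, at the optimal success thresholds. These preserve the running time when it is amortized over polynomially many worst-case instances.
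\end{abstract}

\section{Introduction}\label{sec:intro}

The fastest known algorithms for the determinant and the rank of a dense matrix, and for solving a linear system, all go through matrix multiplication~\cite{BH74,IMH82}. They use $n^{\omega+o(1)}$ operations, where recent work gives $\omega\le9/4$ over every field~\cite{Ope26,ABZ26}. Nothing better is known for uniformly random inputs. A worst-case to average-case reduction would explain this, provided that the reduction itself runs in near-quadratic time. That proviso is the whole difficulty: multiplying by a random matrix randomizes each of these problems, but costs as much as solving them.

Near-quadratic reductions are known for problems whose output is a matrix. Blum, Luby, and Rubinfeld~\cite{BLR93} gave one for multiplication, and Zamir~\cite{Zam26} recently gave one for inversion. For determinant, rank and linear systems, the known reductions~\cite{VZ26,HL26,Zam26} use the pseudorandom \emph{trapdoored matrices} of Vaikuntanathan and Zamir, and hence an assumption such as Learning Parity with Noise.

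The determinant has a second obstacle. Multiplicative masks cannot tell $\det A$ from $-\det A$. Accordingly, from an algorithm that beats random guessing on invertible matrices, the reduction of~\cite{Zam26} recovers the determinant only modulo a subgroup of $\F_q^\times$. For exact recovery it needs success above $1/\ell$, where $\ell$ is the least prime factor of $q-1$. For every odd $q$ this is $1/2$. Removing the subgroup and removing the assumption are the two open problems posed in~\cite{Zam26}.

We remove both for the determinant, using a quantum reduction. For rank and linear systems we remove the assumption classically, in an amortized sense. Unconditional classical reductions for a single instance remain open.

\subsection{Unconditional quantum reduction for determinant}

Our main result derives worst-case matrix multiplication from any advantage in guessing the determinant.

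\begin{theorem}[Worst-case multiplication from average-case determinant]\label{thm:main}
Let $q\ge3$ be a prime power, $n\ge2$ and $\eps>0$. Suppose that a randomized or quantum algorithm $\Det$, running in time $T(n)\ge n^2$, satisfies
\[
 \Pr_{Y\sim\GL_n(\F_q)}[\Det(Y)=\det Y]\ge\frac1{q-1}+\eps.
\]
Then a quantum algorithm multiplies any two matrices in $\F_q^{n\times n}$, with high probability, in time $\Ot(T(n)/\eps)$.
\end{theorem}

Throughout, $\Ot$ hides factors polylogarithmic in $n$, $q$ and the inverse of the advantage. The reduction is uniform and black-box, calls $\Det$ only in dimension $n$, and outputs all $n^2$ entries of the product classically. The threshold is the best one can ask for, since a constant answer is correct with probability $1/(q-1)$. We know of no quantum algorithm for exact dense matrix multiplication that beats the classical exponent. By the theorem, guessing a random determinant with constant advantage in time $O(n^{\omega-\delta})$ would give one.

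\begin{corollary}[Exact worst-case determinant]\label{cor:worst}
Fix $q\ge3$, $\eps>0$ and $\tau\ge2$. If the hypothesis of Theorem~\ref{thm:main} holds for all large $n$ with $T(n)=O(n^\tau)$, then worst-case determinant, rank, inversion and linear system solving over $\F_q$ take quantum time $\Ot(n^\tau)$.
\end{corollary}

To our knowledge, no tight reduction from matrix multiplication to the determinant over a finite field was known for general algorithms, even with a quantum reduction and a worst-case oracle. The theorem of Baur and Strassen~\cite{BS83} applies to arithmetic circuits that compute the determinant as a formal polynomial. The closest result for general algorithms is by Doney and Musco~\cite{DM25}. They reduce matrix multiplication to $\tr(ABC)$ by the Bernstein--Vazirani algorithm, and from there to approximating the determinant of a worst-case \emph{integer} matrix to inverse-polynomial relative error. The last step reads a trace off $\det(I-\delta A)$ for a small real $\delta$, which has no counterpart over $\F_q$.

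We use a hidden shift instead. By the identity
\begin{equation}\label{eq:idea}
 \det\begin{pmatrix}X&B\\ C&I\end{pmatrix}=\det(X-BC),
\end{equation}
a determinant oracle evaluates the determinant function shifted by the unknown product $BC$. For a nontrivial character $\chi$ of $\F_q^\times$, the Fourier transform of $\chi(\det X)$ is proportional to its complex conjugate~\cite{Kon63}. The algorithm of van Dam, Hallgren, and Ip for shifted characters~\cite{DHI06} therefore extends to matrices and finds $BC$ with a constant number of calls. Most of our proof is devoted to running this algorithm with an oracle that is only slightly correlated with the determinant, only on random invertible matrices, and only in one dimension.

\subsection{Removing subgroup ambiguities}

The reduction needs only a correlation with one character of the determinant.

\begin{theorem}[Every character of the determinant is hard]\label{thm:character}
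Let $n\ge2$, and let $\chi$ be a given nontrivial character of $\F_q^\times$. Suppose that a randomized or quantum algorithm $\W$ outputs complex numbers of modulus at most one, and that
\[
 \Bigl|\E_{Y\sim\GL_n(\F_q)}\bigl[\W(Y)\,\overline{\chi(\det Y)}\bigr]\Bigr|\ge\eta>0.
\]
Then a quantum algorithm multiplies any two matrices in $\F_q^{n\times n}$, with high probability, using $\Ot(1/\eta)$ calls to $\W$ and $\Ot(n^2/\eta)$ additional time.
\end{theorem}

\begin{corollary}[Partial information determines the determinant]\label{cor:subgroup}
Fix $q\ge3$ and $\tau\ge2$. The conclusion of Corollary~\ref{cor:worst} holds if an algorithm running in time $O(n^\tau)$ does either of the following for all large $n$:
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item it computes $(\det A)^h$, where $h$ divides $q-1$ and $h<q-1$;
\item it distinguishes a uniform matrix in $\SL_n(\F_q)$ from a uniform matrix in $\GL_n(\F_q)$ with constant advantage.
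\end{enumerate}
\end{corollary}

Part (i) covers the determinant modulo any proper subgroup of $\F_q^\times$. In particular, for odd $q\ge5$, computing the determinant up to sign has the same quantum exponent as computing it exactly.

\subsection{Unconditional amortized reductions for linear systems and rank}

An invertibility oracle carries no nontrivial character, and neither does a determinant oracle over $\F_2$. For these problems we use a different and simpler observation. Many instances can share one truly uniform mask, and rectangular matrix multiplication applies the mask to all of them at near-quadratic cost each.

\begin{theorem}[Classical amortized reductions]\label{thm:batch}
Fix any finite field $\F_q$ and any $\xi>0$. There is an integer $b\ge1$ such that the following hold for every $\eps>0$ and every randomized algorithm $\Alg$ with non-decreasing running time $T(n)$.
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
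\item Suppose that, given $(Y,Yx)$ for independent uniform $Y\in\F_q^{n\times n}$ and $x\in\F_q^n$, the algorithm finds $z$ with $Yz=Yx$ with probability at least $\eps$. Then any $n^b$ invertible $n\times n$ systems can be solved in time $\Ot(\eps^{-2}(T(n)+n^{2+\xi}))$ per system.
\item Suppose that, in all large dimensions, the algorithm decides invertibility or computes the rank of a uniform matrix with advantage $\eps$ over the best constant answer. Then the ranks of any $n^b$ matrices in $\F_q^{n\times n}$ can be computed in time $\Ot(\eps^{-2}(T(2n)+n^{2+\xi}))$ per matrix.
\end{enumerate}
Both reductions are classical, and with high probability all their answers are correct.
\end{theorem}

Couteau, Melissaris, and Sajith~\cite{CMS26} amplify an average-case solver for linear systems to one that works on all but a $2^{-n^{0.32}}$ fraction of invertible matrices. They ask for a worst-case reduction, in order to base fine-grained one-way functions on worst-case hardness. Part (i) achieves this for the worst-case hardness of batches. Indeed, suppose that for some $\delta>0$ and every $b$, batches of $n^b$ worst-case systems cannot be solved in time $O(n^{2+\delta})$ per system. Taking $\xi=\delta/4$ shows that no classical algorithm running in time $n^{2+\delta/4}$ inverts the linear-time function $(Y,x)\mapsto(Y,Yx)$ with probability $n^{-\delta/4}$ for all large $n$.

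\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.33\linewidth}>{\raggedright\arraybackslash}p{0.29\linewidth}>{\raggedright\arraybackslash}p{0.31\linewidth}@{}}
\toprule
Hypothesis & With trapdoored matrices & This paper, unconditionally\\
\midrule
Determinant: success $\frac1{q-1}+\eps$ on $\GL_n$ & Determinant modulo a subgroup~\cite{Zam26} & Multiplication and exact determinant (quantum)\\
Determinant modulo a proper subgroup & Exact determinant was open & Multiplication and exact determinant (quantum)\\
Average-case linear systems & Linear systems~\cite{VZ26} & Linear systems (amortized)\\
Rank or invertibility: advantage $\eps$ & Rank~\cite{Zam26} & Rank (amortized)\\
\bottomrule
\end{tabular}
\caption{Worst-case consequences of each hypothesis.}\label{tab:results}
\end{table}

\subsection{Organization}
The quantum reduction and its corollaries are proved in Section~\ref{sec:det}, and the amortized reductions in Section~\ref{sec:batch}. The two sections are independent. Section~\ref{sec:discussion} describes what remains open. Table~\ref{tab:results} compares the results with earlier work.

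\section{Unconditional quantum reductions for determinant}\label{sec:det}

Like the inversion theorem of~\cite{Zam26}, the proof has a high-accuracy part and an amplification part.

In Section~\ref{subsec:high} we assume that $\chi(\det Y)$ can be approximated with small constant error on random invertible matrices. We replace the matrix in~\eqref{eq:idea} by one in which all four blocks are random, so that the hidden shift becomes $BD^{-1}C$. Twelve such shifts give a worst-case product. The hidden-shift algorithm also needs determinants in a smaller dimension. We simulate them using one random instance whose shift is already known, and we produce that instance by a doubling argument.

In Section~\ref{subsec:amplify} we reach this accuracy from any nonzero correlation. In Section~\ref{subsec:choose} we find a suitable character and derive the remaining statements.

\paragraph{Conventions.}
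A \emph{call} to an algorithm is one application of a unitary implementation of it, or of the inverse of that unitary. The implementation preserves the input register and defers all coin tosses and measurements. If the algorithm is a circuit, this costs a constant factor in size. If it is a random-access program, running it in superposition requires quantum random access, as in~\cite{DM25}. The other quantum operations in our reduction are ordinary gates.

``With high probability'' means with probability $1-n^{-c}$, for any prescribed constant $c$. The Fourier transform over $\F_q$ and the evaluation of a multiplicative character can be implemented to error $\zeta$ with a number of gates polylogarithmic in $q/\zeta$~\cite{DHI06}. For characters this uses Shor's algorithms~\cite{Sho97}, or a table when $q$ is fixed. We take $\zeta$ small enough that the accumulated error is inverse-polynomial, and treat these operations, rotations and sampling as exact. We use Freivalds' test~\cite{Fre79} to check a claimed matrix product, with error $\zeta$, in $O(n^2\log(1/\zeta))$ field operations.

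Every multiplicative character is extended by $\chi(0)=0$. We write $\gamma_a$ for the probability that a uniform $a\times a$ matrix is invertible. It decreases with $a$, and since $q\ge3$,
\begin{equation}\label{eq:gamma}
 \gamma_a=\prod_{i=1}^a(1-q^{-i})\ge\frac23\Bigl(1-\sum_{i\ge2}3^{-i}\Bigr)=\frac59.
\end{equation}

\subsection{Reduction from an accurate character oracle}\label{subsec:high}

Fix a nontrivial character $\chi$ of $\F_q^\times$. A \emph{phase routine} in dimension $a$ is a randomized or quantum algorithm that outputs a complex number of modulus one on every input $X\in\F_q^{a\times a}$. Its \emph{mean} is the function $f$ sending $X$ to the expected output. We call a function $f$ on $\F_q^{a\times a}$ \emph{$\delta$-accurate} if there is a complex number $\theta$ with $|\theta|=1$ such that
\[
 \E_{X\sim\GL_a(\F_q)}\bigl|f(X)-\theta\chi(\det X)\bigr|^2\le\delta^2.
\]
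The constant $\theta$ need not be known, and nothing is required on singular matrices.

\begin{proposition}\label{prop:high}
Let $n\ge2$, and suppose that a phase routine in dimension $n$ has a $10^{-4}$-accurate mean. Then any two matrices in $\F_q^{n\times n}$ can be multiplied, with high probability, using $O(\log^4n)$ calls to it and $\Ot(n^2)$ additional time. These resource bounds hold whether or not the routine is accurate.
\end{proposition}

\paragraph{Recovering a hidden shift.}
Fix a nontrivial additive character $\psi$ of $\F_q$. Write $N=q^{a^2}$ and $\langle P,X\rangle=\tr(P^\top X)$. For $f:\F_q^{a\times a}\to\mathbb C$, put
\[
 \|f\|^2=\E_{X\sim\F_q^{a\times a}}|f(X)|^2,\qquad
 \widehat f(P)=\frac1{\sqrt N}\sum_Xf(X)\,\psi(\langle P,X\rangle),
\]
so that $\|\widehat f\|=\|f\|$. Let $\chi_a(X)=\chi(\det X)$. The next fact about matrix Gauss sums is classical; see Kondo~\cite{Kon63}.

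\begin{lemma}\label{lem:gauss}
There is a complex number $\kappa$ of modulus one with $\widehat{\chi_a}=\kappa\,\overline{\chi_a}$.
\end{lemma}
\begin{proof}
For invertible $R$, substituting $R^\top X$ for $X$ in the sum gives
\[
 \widehat{\chi_a}(P)=\chi(\det R)\,\widehat{\chi_a}(RP).
\]
If $P$ is invertible, take $R=P^{-1}$ to obtain the claim at $P$ with $\kappa=\widehat{\chi_a}(I)$. If $P$ is singular, the invertible matrices that fix its column space pointwise attain every nonzero determinant. Taking such an $R$ with $\chi(\det R)\ne1$ gives $\widehat{\chi_a}(P)=0$. Finally, $|\kappa|=1$ because the transform preserves the norm.
\end{proof}

The circuit in the next lemma is that of~\cite{DHI06}, with matrices in place of field elements. We need it to tolerate small errors on invertible matrices and arbitrary behavior on singular ones, which may be more than $40\%$ of all inputs.

\begin{lemma}[Robust shift recovery]\label{lem:shift}
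Let $f$ and $g$ be the means of two phase routines in dimension $a$. Suppose that $g$ and the function $f_S(Z)=f(S+Z)$ are both $\frac1{200}$-accurate, for some unknown $S\in\F_q^{a\times a}$. Then a quantum algorithm with two calls to each routine and $\Ot(a^2)$ other gates outputs $S$ with probability at least $\frac1{100}$.
\end{lemma}
\begin{proof}
To \emph{apply} a phase routine, we run it on a fresh workspace, multiply the state by the number in its output register, and run it in reverse. If the routine has mean $f$, this maps
\[
 \ket X\ket0\longmapsto\ket X\bigl(f(X)\ket0+\ket{\perp_X}\bigr),
\]
where $\ket{\perp_X}$ is orthogonal to $\ket0$. Indeed, the coefficient of $\ket0$ is the expectation of the phase operator in the final state of the routine.

The algorithm prepares $N^{-1/2}\sum_X\ket X$ and applies the first routine. It then takes the Fourier transform of the matrix register, which consists of $a^2$ transforms over $\F_q$. It applies the second routine, takes the inverse transform, and measures. Just before the inverse transform, the component in which both workspaces are zero is $N^{-1/2}\sum_Pg(P)\widehat f(P)\ket P$. So the final amplitude of $\ket S\ket0\ket0$ is
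\[
 \frac1N\sum_P\psi(-\langle P,S\rangle)\,g(P)\widehat f(P)=\Lambda(f_S,g),
 \qquad\text{where}\quad
 \Lambda(u,v)=\E_P\bigl[\widehat u(P)\,v(P)\bigr].
\]
The form $\Lambda$ is bilinear and symmetric, and $|\Lambda(u,v)|\le\|u\|\,\|v\|$.

Let $f_0$ and $g_0$ agree with $f_S$ and $g$ on singular matrices and vanish elsewhere. By accuracy, there are $\theta,\theta'$ of modulus one for which $f_1=\theta\chi_a+f_0$ and $g_1=\theta'\chi_a+g_0$ satisfy $\|f_S-f_1\|\le\frac1{200}$ and $\|g-g_1\|\le\frac1{200}$. Since $g$ and $f_1$ are bounded by one,
\[
 |\Lambda(f_S,g)-\Lambda(f_1,g_1)|\le|\Lambda(f_S-f_1,g)|+|\Lambda(f_1,g-g_1)|\le\frac1{100}.
\]
By Lemma~\ref{lem:gauss}, $\Lambda(\chi_a,\chi_a)=\kappa\gamma_a$. The same lemma shows that $\widehat{\chi_a}$ vanishes on singular matrices. Hence $\Lambda(\chi_a,g_0)=0$, and by symmetry $\Lambda(f_0,\chi_a)=0$. Finally, $|\Lambda(f_0,g_0)|\le\|f_0\|\,\|g_0\|\le1-\gamma_a$. Using~\eqref{eq:gamma},
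\[
 |\Lambda(f_S,g)|\ge\gamma_a-(1-\gamma_a)-\frac1{100}\ge\frac19-\frac1{100}>\frac1{10}.
\]
The probability of measuring $S$ is at least the square of this quantity.
\end{proof}

\paragraph{Random frames.}
From now on, $f$ is the mean of the routine in Proposition~\ref{prop:high}. Let $1\le k\le n/2$ and $a=n-k$. A \emph{frame of width $k$} is a triple
\[
 \Gamma=(B,C,D)\in\F_q^{a\times k}\times\F_q^{k\times a}\times\GL_k(\F_q),
\]
and its \emph{shift} is $S_\Gamma=BD^{-1}C$. For $X\in\F_q^{a\times a}$, the Schur complement formula gives
\begin{equation}\label{eq:schur}
 M_\Gamma(X):=\begin{pmatrix}X&B\\ C&D\end{pmatrix},\qquad
 \det M_\Gamma(X)=\det D\cdot\det(X-S_\Gamma).
\end{equation}
We call $\Gamma$ \emph{good} if the function $f_\Gamma(Z)=f(M_\Gamma(S_\Gamma+Z))$ is $\frac1{200}$-accurate.

\begin{lemma}\label{lem:good}
A uniform frame of width $k$ is good with probability at least $0.999$.
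\end{lemma}
\begin{proof}
By~\eqref{eq:schur}, the map $(\Gamma,Z)\mapsto M_\Gamma(S_\Gamma+Z)$, with $Z\in\GL_a(\F_q)$, is a bijection onto the invertible matrices whose lower-right $k\times k$ block is invertible. These have density $\gamma_a\gamma_k/\gamma_n\ge\gamma_k>\frac12$ in $\GL_n(\F_q)$. If $\theta$ witnesses the accuracy of $f$, it follows that
\[
 \E_\Gamma\,\E_{Z\sim\GL_a(\F_q)}\bigl|f_\Gamma(Z)-\theta\chi(\det D)\,\chi(\det Z)\bigr|^2\le2\cdot10^{-8}.
\]
For a fixed frame, $\theta\chi(\det D)$ is a constant of modulus one. By Markov's inequality, the fraction of frames that are not good is at most $2\cdot10^{-8}\cdot200^2<10^{-3}$.
\end{proof}

One good frame with a known shift lets us find the shift of every other good frame of the same width.

\begin{lemma}\label{lem:transfer}
Suppose that we are given good frames $\Gamma$ and $\Gamma^*$ of width $k$, together with the matrix $S_{\Gamma^*}$. With four calls to the routine and $\Ot(n^2)$ other gates, we can output $S_\Gamma$ with probability at least $\frac1{100}$.
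\end{lemma}
\begin{proof}
Define two phase routines in dimension $a$. On input $X$, the first runs the given routine on $M_\Gamma(X)$, and the second runs it on $M_{\Gamma^*}(S_{\Gamma^*}+X)$. Forming these matrices requires only copying and addition. The mean of the first routine at $S_\Gamma+Z$ is $f_\Gamma(Z)$, and the mean of the second is $f_{\Gamma^*}$. Apply Lemma~\ref{lem:shift}.
\end{proof}

\paragraph{From shifts to worst-case products.}
For a fixed $D$ the shift is bilinear in $B$ and $C$, so the self-correction of~\cite{BLR93} applies to these two blocks. We cancel the random middle factor by using both $D$ and $D^{-1}$ as the corner of a frame.

\begin{lemma}\label{lem:product}
There is an absolute constant $p_0>0$ with the following property. Given a good frame of width $k$ with its shift, and any $U\in\F_q^{a\times k}$ and $V\in\F_q^{k\times a}$, we can output $UV$ with probability at least $p_0$, using $O(1)$ calls and $\Ot(n^2)$ additional time.
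\end{lemma}
\begin{proof}
Write $\Phi_D(B,C)=BD^{-1}C$. To \emph{evaluate} $\Phi_D(B,C)$, sample fresh uniform matrices $B',C'$, run Lemma~\ref{lem:transfer} on the four frames on the right of
\[
 \Phi_D(B,C)=\Phi_D(B+B',C+C')-\Phi_D(B+B',C')-\Phi_D(B',C+C')+\Phi_D(B',C'),
\]
and combine the outputs with these signs.

Let $E$ be the $a\times k$ matrix consisting of $I_k$ above a zero block; recall that $k\le a$. Sample $D$ uniformly from $\F_q^{k\times k}$ and perform three evaluations.
\begin{enumerate}[topsep=3pt,itemsep=2pt]
\item Evaluate $\Phi_D(E,E^\top)$, whose upper-left $k\times k$ block is $D^{-1}$.
\item Evaluate $\Phi_D(U,E^\top)$, whose first $k$ columns form $UD^{-1}$.
\item Using these two results, evaluate and return $\Phi_{D^{-1}}(UD^{-1},V)=UD^{-1}DV=UV$.
\end{enumerate}
If $D$ is singular or an intermediate output is wrong, the same circuits are run and the result is arbitrary.

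Condition on $D$ being invertible, which has probability at least $5/9$. Consider the twelve frames that are used when all intermediate outputs are correct. They are determined by $D$ and the three pairs of masks $B',C'$. Each is a uniform frame: both $D$ and $D^{-1}$ are uniform in $\GL_k(\F_q)$, and given $D$ the masks make the other two blocks uniform and independent. By Lemma~\ref{lem:good}, all twelve are good with probability at least $0.988$. Fix $D$ and masks for which this holds. Each run of Lemma~\ref{lem:transfer} then succeeds with probability at least $\frac1{100}$, given that the earlier runs succeeded. So we may take $p_0=\frac59\cdot0.988\cdot100^{-12}$, a constant that we have not tried to optimize.
\end{proof}

\paragraph{Doubling the width.}
It remains to obtain a good frame together with its shift. Computing the shift directly would be a matrix multiplication, so we compute it with the algorithm for half the width. A frame can be reused for any number of products, so the costs of successive widths only add up.

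\begin{proof}[Proof of Proposition~\ref{prop:high}]
A \emph{list for width $k$} consists of $L=O(\log n)$ quadruples $(B,C,D,S)$, at least one of which is a good frame of width $k$ followed by its shift. We need not know which one.

Given such a list, we can multiply any $(n-k)\times k$ matrix by any $k\times(n-k)$ matrix with high probability. Run the algorithm of Lemma~\ref{lem:product} $O(\log n)$ times with each quadruple, and return the first output that passes Freivalds' test. We call this a \emph{product of width $k$}. It uses $O(\log^2n)$ calls and $\Ot(n^2)$ additional time.

Let $k^*$ be the largest power of two that is at most $n/2$. We build lists for $k=1,2,4,\ldots,k^*$ in turn. For each quadruple, sample independent uniform matrices $B\in\F_q^{(n-k)\times k}$, $V\in\F_q^{k\times(n-k)}$ and $D\in\F_q^{k\times k}$, and set
\[
 C=DV,\qquad S=BV.
\]
Conditioned on $D$ being invertible, $(B,C,D)$ is a uniform frame, and its shift is $BD^{-1}DV=S$. So each quadruple is a good frame with its shift with probability at least $\frac59\cdot0.999>\frac12$. Hence $L$ independent quadruples form a list with high probability.

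For $k=1$ we compute $DV$ and $BV$ directly, in $O(n^2)$ field operations. For $k\ge2$, both products have inner dimension $k$ and outer dimensions at most $n-k/2$. After padding with zeros, each is a sum of two products of width $k/2$, which we compute from the preceding list.

Finally, $k^*>n/4$ and $n-k^*\ge n/2$. A product of two $n\times n$ matrices therefore splits into at most $2\cdot4\cdot2$ products of width $k^*$. Altogether we perform $O(\log^2n)$ products of the various widths, for a total of $O(\log^4n)$ calls. A union bound over the lists and the products gives correctness. All repetition counts are fixed in advance, so the resource bounds do not depend on accuracy.
\end{proof}

\subsection{Amplification from any nonzero correlation}\label{subsec:amplify}

The correlation in Theorem~\ref{thm:character} might come from a small set of inputs. We first spread it over almost all of $\GL_n(\F_q)$ by a short random walk whose effect on the determinant is known. We then estimate the expected answer and keep only its argument.

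Let $v$ be uniform in $\F_q^n\setminus\{0\}$, and let $u\in\F_q^n$ be uniform subject to $1+v^\top u\ne0$. One step of the walk multiplies the current matrix on the left by $I+uv^\top$. It costs $O(n^2)$ field operations and multiplies the determinant by $1+v^\top u$. For $h:\GL_n(\F_q)\to\mathbb C$, define
\[
 (Kh)(Y)=\E_{u,v}\,h\bigl((I+uv^\top)Y\bigr),\qquad
 \|h\|_{\GL}^2=\E_{Y\sim\GL_n(\F_q)}|h(Y)|^2.
\]
The following estimate is a variant of the rank-one walk bounds in~\cite{Zam26,CMS26}.

\begin{lemma}\label{lem:walk}
If $h$ has mean $c$ on $\GL_n(\F_q)$, then $\|K^rh-c\|_{\GL}\le(q-1)^{-r}\|h-c\|_{\GL}$ for every $r\ge0$.
\end{lemma}
\begin{proof}
The operator $K$ fixes constants and preserves means, so it suffices to treat $c=0$ and $r=1$. Extend $h$ by zero to all $n\times n$ matrices; its mean is still zero. Define
\[
 (K_0h)(Y)=\E_{u\sim\F_q^n,\;w\sim\F_q^n\setminus\{0\}}\,h(Y+uw^\top).
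\]
The eigenvalue of $K_0$ at the character $Y\mapsto\psi(\langle H,Y\rangle)$ is $\E\,\psi(u^\top Hw)=\Pr_w[Hw=0]$. This is at most $1/q$ when $H\ne0$. Hence $\|K_0h\|\le\|h\|/q$.

For invertible $Y$, we have $(I+uv^\top)Y=Y+uw^\top$, where $w=Y^\top v$ is a uniform nonzero vector. For each $v$, exactly a $1/q$ fraction of all vectors $u$ satisfy $1+v^\top u=0$. For these, the new matrix is singular and $h$ vanishes on it. Thus $Kh=\frac q{q-1}K_0h$ on $\GL_n(\F_q)$. Restricting $K_0h$ to $\GL_n(\F_q)$ cannot increase its sum of squared moduli, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:boost}
Under the hypothesis of Theorem~\ref{thm:character}, there is a phase routine in dimension $n$ with a $10^{-4}$-accurate mean that uses $O(1/\eta)$ calls to $\W$ and $\Ot(n^2/\eta)$ other gates.
\end{lemma}
\begin{proof}
Put $\delta=10^{-5}$ and $r=\lceil\log_2(1/(\delta\eta))\rceil$. For invertible $Y$, let $h(Y)=\E[\W(Y)]\,\overline{\chi(\det Y)}$. Then $|h|\le1$, and the mean $c$ of $h$ satisfies $|c|\ge\eta$.

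Let $R$ be the product of $r$ independent steps of the walk, and define
\[
 \W'(Y)=\W(RY)\,\overline{\chi(\det R)},\qquad \mu(Y)=\E[\W'(Y)].
\]
Applying the steps one at a time, we compute $RY$ and $\det R$ in $O(rn^2)$ field operations. For invertible $Y$ we have $\mu(Y)=\chi(\det Y)\,(K^rh)(Y)$. Since $q\ge3$ and $\|h-c\|_{\GL}\le1$, Lemma~\ref{lem:walk} gives
\begin{equation}\label{eq:mu}
 \|\mu-c\chi_n\|_{\GL}\le2^{-r}\le\delta\eta.
\end{equation}

Amplitude estimation~\cite[Theorem~12]{BHMT02} approximates the acceptance probability of an algorithm to additive error $\rho$, with probability at least $8/\pi^2$, using $O(1/\rho)$ calls. On input $Y$, apply it to the two algorithms that run $\W'(Y)$ and then accept with probabilities $(1+\operatorname{Re}\W'(Y))/2$ and $(1+\operatorname{Im}\W'(Y))/2$. Take medians of a constant number of repetitions. With $O(1/\eta)$ calls we obtain $\widetilde\mu$ such that $|\widetilde\mu-\mu(Y)|\le\delta\eta$ with probability at least $1-\delta$. The routine outputs $\widetilde\mu/|\widetilde\mu|$, interpreted as $1$ when $\widetilde\mu=0$.

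For complex numbers $z$ and $w\ne0$, the triangle inequality gives
\[
 \Bigl|\frac z{|z|}-\frac w{|w|}\Bigr|\le\frac{2|z-w|}{|w|},
\]
also when $z=0$. Apply this with $z=\widetilde\mu$ and $w=c\chi(\det Y)$, and put $\theta=c/|c|$. A failed estimate contributes at most $2\delta$ to the expected error. So the mean $f$ of the routine satisfies
\[
 |f(Y)-\theta\chi(\det Y)|\le2\delta+\frac2\eta\Bigl(\delta\eta+|\mu(Y)-c\chi(\det Y)|\Bigr)
\]
for every invertible $Y$. By~\eqref{eq:mu}, $\|f-\theta\chi_n\|_{\GL}\le6\delta<10^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
Apply Proposition~\ref{prop:high} to the routine of Lemma~\ref{lem:boost}.
\end{proof}

\subsection{Choosing the character}\label{subsec:choose}

The algorithm of Theorem~\ref{thm:character} respects its time bound even if the correlation hypothesis fails, and its output can be checked. Over a fixed field we could therefore try all characters. Sampling them instead keeps the dependence on $q$ polylogarithmic.

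\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the $q-1$ characters $\chi$ of $\F_q^\times$, let
\[
 c_\chi=\E_{Y\sim\GL_n(\F_q)}\bigl[\chi(\Det(Y))\,\overline{\chi(\det Y)}\bigr].
\]
By orthogonality, the average of $c_\chi$ over all characters equals $\Pr[\Det(Y)=\det Y]$. The trivial character contributes at most $1/(q-1)$ to this average. Set $t_\chi=|c_\chi|$ for nontrivial $\chi$, and $t_\chi=0$ for the trivial one. Then $\E_\chi[t_\chi]\ge\eps$.

Let $m=\lceil\log_2(2/\eps)\rceil$. Every $t\in[0,1]$ satisfies $t\le2^{-m}+\sum_{j=1}^m2^{-j}\,\mathbf 1[t\ge2^{-j}]$. Averaging over $\chi$, we find some $1\le j\le m$ with
\[
 \Pr_\chi[t_\chi\ge2^{-j}]\ge\frac{2^j\eps}{2m}.
\]
For every $1\le j\le m$, sample $O(m\log n/(2^j\eps))$ independent uniform characters. For each nontrivial one, run the algorithm of Theorem~\ref{thm:character} with $\W(Y)=\chi(\Det(Y))$ and $\eta=2^{-j}$. Return an output that passes Freivalds' test. With high probability the hypothesis of that theorem holds in at least one run, and so the product is found. A run at level $j$ takes time $\Ot(2^jT(n))$. Each of the $m$ levels therefore takes time $\Ot(T(n)/\eps)$.
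\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
By Theorem~\ref{thm:main}, we can multiply $s\times s$ matrices in quantum time $\Ot(s^\tau)$ for every $s\le n$; bounded sizes are handled directly. Repetition and Freivalds' test make the error inverse-polynomial in $n$, at a cost polylogarithmic in $n$. The elimination algorithms of~\cite{BH74,IMH82} solve all four problems using matrix multiplication as a black box. After padding $n$ to a power of two, they use $\Ot((n/s)^2)$ products of size $s$ for each power of two $s\le n$, and $\Ot(n^2)$ other operations. Since $\tau\ge2$, the total time is $\Ot(n^\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroup}]
By the preceding proof, it suffices to multiply matrices in time $\Ot(n^\tau)$.

For (i), let $\chi_0$ be a character of order $q-1$. Then $\chi=\chi_0^h$ is nontrivial, and applying $\chi_0$ to $(\det Y)^h$ gives $\chi(\det Y)$. Theorem~\ref{thm:character} applies with $\eta=1$.

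For (ii), let $\W(Y)\in\{0,1\}$ be the output of the distinguisher, and let $p(z)$ be its acceptance probability on a uniform matrix of determinant $z\in\F_q^\times$. Its correlation with $\chi(\det Y)$ is $c_\chi=\E_z[p(z)\overline{\chi(z)}]$. Fourier inversion on $\F_q^\times$ gives
\[
 p(1)-\E_z[p(z)]=\sum_{\chi\text{ nontrivial}}c_\chi.
\]
If the advantage is $\eps$, some nontrivial character has $|c_\chi|\ge\eps/(q-2)$. Run the algorithm of Theorem~\ref{thm:character} for every nontrivial character and check the outputs.
\end{proof}

\section{Amortized reductions for linear systems and rank}\label{sec:batch}

In this section $\F_q$ is any fixed finite field, and all algorithms are classical. We first show how to apply one mask to a batch, and then use shared masks in the two reductions. Sharing makes the queries for different instances dependent. This does no harm, because we analyze each instance separately and take a union bound.

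\subsection{Sharing a uniform mask}

\begin{lemma}\label{lem:share}
For every $\xi>0$ there is an integer $b\ge1$ with the following property. Given $R,A_1,\ldots,A_{n^b}\in\F_q^{n\times n}$, all products $RA_i$, or all products $A_iR$, can be computed in $O(n^{2+\xi})$ field operations per product.
\end{lemma}
\begin{proof}
Let $\omega(1,1,k)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times n^k$ matrix. Lotti and Romani~\cite{LR83} proved that $\omega(1,1,k)-k\to1$ as $k\to\infty$. Choose $b\ge1$ with $\omega(1,1,b+1)<b+2+\xi$, and multiply $R$ by the $n\times n^{b+1}$ matrix $(A_1\mid\cdots\mid A_{n^b})$. Products on the right follow by transposition.
\end{proof}

The recent bound $\omega(1,1,k)\le1+k+1/(4k)$ for $k\ge1/2$~\cite{Uzn26,ABZ26} allows the explicit choice $b=\lceil1/(4\xi)\rceil$.

\subsection{Linear systems}

\begin{proof}[Proof of Theorem~\ref{thm:batch}(i)]
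Let the systems be $A_ix_i=y_i$. In one trial, sample a uniform $R\in\F_q^{n\times n}$ and a uniform $s\in\F_q^n$, and compute all the products $RA_i$ by Lemma~\ref{lem:share}. For each $i$, run $\Alg$ on $(RA_i,\,R(y_i+A_is))$ to obtain $z$. Accept $z-s$ as the solution if $A_i(z-s)=y_i$.

Fix $i$, and put $Y=RA_i$ and $x=x_i+s$. These are uniform and independent, and the query is $(Y,Yx)$. Let $\mathcal S$ be the event $Yz=Yx$, which is determined by the query and the coins of $\Alg$. Given the query and the coins, $x$ is uniform on a coset of $\ker Y$. Also $\E|\ker Y|=1+(q^n-1)q^{-n}<2$. By the Cauchy--Schwarz inequality,
\[
 \Pr[z=x]=\E\Bigl[\frac{\mathbf 1_{\mathcal S}}{|\ker Y|}\Bigr]\ge\frac{\Pr[\mathcal S]^2}{\E|\ker Y|}\ge\frac{\eps^2}2.
\]
Thus $O(\eps^{-2}\log n)$ independent trials solve all $n^b$ systems with high probability. Each trial costs $\Ot(T(n)+n^{2+\xi})$ per system.
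\end{proof}

\subsection{Invertibility and rank}

We use the statistical test of Zamir. Its analysis for uniform masks is unconditional; in~\cite{Zam26}, trapdoored matrices serve only to implement the masks quickly.

\begin{lemma}[{\cite[Lemma~3.4 and Section~3.4]{Zam26}}]\label{lem:profile}
Suppose that $\Alg$ decides invertibility or computes the rank of a uniform $n\times n$ matrix with advantage $\eps$ over the best constant answer. Let $J=\lceil\log_q(100/\eps)\rceil$ and assume $J<n$. For $0\le j\le J$, put $\Pi_j=\operatorname{diag}(I_{n-j},0_j)$. Let $\nu_j(A)$ be the distribution of $\Alg(P\Pi_jQAS)$, where $P,Q,S$ are independent and uniform in $\GL_n(\F_q)$. If $A$ is invertible, then $\nu_j(A)=\nu_j(I)$ for every $j$. If $A$ is singular, then $\|\nu_j(A)-\nu_j(I)\|_\infty>\eps/100$ for some $j\le J$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:batch}(ii)]
We first decide invertibility for a batch of $n^b$ matrices. If $n\le J$, Gaussian elimination costs $O(Jn^2)$ per matrix, so assume $J<n$. Add $I$ to the batch. For each $j\le J$, sample $O(\eps^{-2}\log n)$ independent triples $(P,Q,S)$. Sampling one triple and computing $P\Pi_jQ$ takes $\Ot(n^3)$ time, which is $\Ot(n^2)$ per matrix because $b\ge1$. For each triple, compute $P\Pi_jQAS$ for all $A$ in the batch by Lemma~\ref{lem:share}, and run $\Alg$ on the results.

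For each fixed $A$ and $j$, the answers are independent samples of $\nu_j(A)$, which has at most $n+1$ possible values. By Hoeffding's inequality and a union bound, with high probability all empirical frequencies are within $\eps/500$ of the true probabilities. Declare $A$ singular if one of its frequencies differs from the corresponding frequency for $I$ by more than $\eps/200$. By Lemma~\ref{lem:profile}, all the decisions are correct. The cost is $\Ot(\eps^{-2}(T(n)+n^{2+\xi}))$ per matrix.

By~\cite[Proposition~3.3]{Zam26}, the rank of an $n\times n$ matrix can be computed with high probability from $O(\log^2n)$ invertibility tests in dimension $2n$ and $\Ot(n^2)$ other work. Run this reduction on all the matrices in parallel. In each round, pad the pending tests to a batch of size $(2n)^b$ and answer them as above.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

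For quantum algorithms over any fixed field with at least three elements, guessing a random determinant with constant advantage and multiplying arbitrary matrices have the same exponent. Two questions remain.

\paragraph{A classical reduction for a single determinant.}
Given an exact determinant oracle, identity~\eqref{eq:idea} and Lemma~\ref{lem:shift} multiply two matrices with constant success probability using four calls. A classical near-quadratic reduction with a constant number of calls would itself give near-quadratic matrix multiplication over a fixed field. One could run it on every possible sequence of oracle answers and check the outputs. This argument does not rule out a classical reduction from worst-case determinant to average-case determinant that avoids matrix multiplication, and we do not know whether an unconditional one exists.

\paragraph{Invertibility and linear systems without amortization.}
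Our quantum reduction works because the Fourier transform of $\chi(\det X)$ is spread evenly over the invertible matrices. Lemma~\ref{lem:gauss} fails for the trivial character. The method therefore says nothing about an invertibility oracle, which is the case $h=q-1$ excluded from Corollary~\ref{cor:subgroup}, or about the determinant over $\F_2$. Theorem~\ref{thm:batch} gives self-reductions for these problems, but only for batches. It shows that random instances can be polynomially easier than worst-case instances only if solving many unrelated worst-case instances together gives a polynomial saving over solving them one at a time. A direct-sum theorem for rank or for linear systems would thus complete the corresponding single-instance reduction.

\end{document}
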